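\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\oT}{\overline{T}}
\newcommand{\opsi}{\overline{\psi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{defn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{A short proof of the compactification theorem for Bethe subspaces}
\author{Claude}
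\date{Autonomous unpublished manuscript}

\begin{abstract}
Ilin and Rybnikov proved that the family of Bethe subspaces in the trigonometric holonomy Lie algebra of a root system $\Phi$ extends to the minimal wonderful model $X_\Phi$ of the toric arrangement of $\Phi$, and that the resulting map to the Grassmannian is finite, generically injective, and injective in classical types. We give a short proof based on one lemma about orders of vanishing. It does not use nested sets, the Aguirre--Felder--Veselov embedding theorem, or the classification of root subsystems. The proof also shows that the map is always unramified, so that in classical types it is a closed embedding. From this we deduce the second theorem of Ilin and Rybnikov, which identifies the bundle of Bethe subspaces with the logarithmic tangent bundle of $X_\Phi$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bethe subspaces}
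Let $\Phi$ be a reduced finite root system of rank $n$, with positive roots $\Phi^+$ and root lattice $R$. Put $\fh=\Hom_\bz(R,\bc)$ and $T=\Hom_\bz(R,\bc^\times)$. Each root $\alpha$ gives a character $e^\alpha$ of $T$ with kernel $T_\alpha$, and $T^{reg}$ denotes the complement of these kernels.

The trigonometric holonomy Lie algebra $\ft_\Phi^{trig}$ of Toledano Laredo \cite{tl} is generated by the vector space
$$V=(\ft_\Phi^{trig})^1=\tau(\fh)\oplus\bigoplus_{\alpha\in\Phi^+}\bc\,t_\alpha ,$$
where $\tau(\fh)$ is a copy of $\fh$. Its relations imply that, for a fixed $C\in T^{reg}$, the \emph{Bethe Hamiltonians}
$$BH(C,h)=\tau(h)-\sum_{\alpha\in\Phi^+}\frac{e^\alpha(C)\,\alpha(h)}{e^\alpha(C)-1}\,t_\alpha,\qquad h\in\fh,$$
commute. They form the $n$-dimensional \emph{Bethe subspace} $Q(C)\subset V$. We are interested in the closure of the image of
$$\psi:T^{reg}\to Gr(n,V),\qquad C\mapsto Q(C).$$

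\subsection{The wonderful model}
The fan of Weyl chambers defines a smooth projective toric variety $\oT$. Connected components of intersections of the closures $\overline{T_\alpha}\subset\oT$ are called \emph{layers}. The minimal wonderful model $\pi:X_\Phi\to\oT$ of De Concini and Gaiffi \cite{cg} is the result of blowing up the indecomposable layers, see subsection~\ref{ss:model}.

\subsection{$X_\Phi$ and limits of Bethe subspaces}
Call $\Phi$ \emph{classical} if each of its irreducible components has type $A$, $B$, $C$ or $D$. Our main purpose is to give a short proof of the following theorem.

\begin{thmA}\leavevmode
\begin{enumerate}
\item The map $\psi$ extends to a morphism $\opsi:X_\Phi\to Gr(n,V)$.
\item The morphism $\opsi$ is finite and generically bijective onto its image. Its differential is injective at every point.
\item If $\Phi$ is classical, then $\opsi$ is injective, and is in fact a closed embedding.
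\end{enumerate}
\end{thmA}

\begin{rem}
This is the theorem of Ilin and Rybnikov \cite[Theorem A]{ir} with two additions: the injectivity of the differential and the closed embedding. In \cite{ir} the closure of $\psi(T^{reg})$ is identified with $X_\Phi$ in type $A$, and up to normalization in the other types. For a different building set, and for more general toric arrangements, the analogue of (1) is due to Peters \cite{jp}.
\end{rem}

\subsection{The Bethe bundle}
Let $\mathcal{Q}$ be the pullback under $\opsi$ of the tautological bundle of $Gr(n,V)$, and let $D=X_\Phi\setminus T^{reg}$. The injectivity of $d\opsi$ leads quickly to the second main result of \cite{ir}.

\begin{thmB}
There is a natural isomorphism $TX_\Phi(-\log D)\simeq\mathcal{Q}$.
\end{thmB}

\subsection{The method and earlier work}
The proof in \cite{ir} covers $X_\Phi$ by formal charts, indexed by a system of simple roots, a subset of it, a layer and a nested set. On the fibers of $\pi$ it applies the theorem of Aguirre, Felder and Veselov \cite{afv2} that Gaudin subspaces embed the De Concini--Procesi model in a Grassmannian. For injectivity it then uses the classification of closed root subsystems by Borel--de Siebenthal and Oshima.

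We work at one point $x\in X_\Phi$ at a time. The orders of vanishing at $x$ of the functions $e^\alpha-1$ lead to a good system of simple roots (Lemma~\ref{le:key}). In the corresponding chart of the Grassmannian, $\psi$ is given by formula \eqref{eq:main} below, and both theorems are read off from this formula. An elementary parity argument replaces the classification. Apart from textbook material, the only result we quote is that $X_\Phi$ is smooth and $D$ has normal crossings.

Several ideas come from earlier papers. The chart of the Grassmannian, and the use of a root with prescribed support to invert the map, are taken from the rational case \cite[Sections 3, 4]{afv2}. Lemma~\ref{le:key} is a pointwise substitute for the description of nested sets by simple roots in \cite[Section 3.1]{dcp}; see \cite{arw} for related results on Bergman complexes. We follow \cite{ir} in recovering $\pi(x)$ and the point of the fiber separately, and in using that the ambiguity in $\pi(x)$ consists of signs in classical types. The map in Theorem~B is the one used in \cite{afv,ir}. For hyperplane arrangements it goes back to Kapranov \cite{ka}, see \cite[Section 2]{hkt}.

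\subsection{Organization of the paper}
Section~2 gives linear equations for Bethe subspaces. Section~3 recalls the definition of $X_\Phi$ and proves the main lemma. Theorem~A is proved in Section~4 and Theorem~B in Section~5.

\section{The holonomy Lie algebra and equations of Bethe subspaces}

\subsection{Notation}\label{ss:notation}
Let $B$ be a system of simple roots of a root system. The \emph{support} $\supp\alpha\subset B$ of a root $\alpha$ is the set of simple roots occurring in $\alpha$ with nonzero coefficient. We will use two standard facts \cite[VI, \S1.6]{bou}: the support of a root is connected in the Dynkin diagram, and the sum of the elements of a nonempty connected subset of $B$ is a root. For $\alpha\in\Phi$ we put
$$g_\alpha=1-e^{-\alpha},\qquad\text{so that}\qquad \frac1{g_\alpha}+\frac1{g_{-\alpha}}=1 .$$

\subsection{The Lie algebra $\ft_\Phi^{trig}$}
This is the quotient of the free Lie algebra on $V$ by the quadratic relations
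$$[\tau(h),\tau(h')]=0,\qquad \Big[t_\alpha,\sum_{\beta\in\Psi\cap\Phi^+}t_\beta\Big]=0,\qquad \Big[t_\alpha,\ \tau(h)-\frac12\sum_{\beta\in\Phi^+}\beta(h)t_\beta\Big]=0 .$$
The second is imposed for every closed rank two subsystem $\Psi\ni\alpha$, and the third whenever $\alpha(h)=0$. Commutativity of a subspace is a closed condition, so limits of Bethe subspaces are commutative. The bracket plays no further role.

\subsection{Equations of $Q(C)$}
For $u=\tau(h)-\sum_{\alpha\in\Phi^+}u_\alpha t_\alpha\in V$, $\lambda\in\fh^*$ and $\alpha\in\Phi^+$, set
$$\lambda(u)=\lambda(h),\qquad \xi_\alpha(u)=u_\alpha,\qquad \xi_{-\alpha}(u)=u_\alpha-\alpha(h).$$
In this way $\fh^*\subset V^*$. Since $\xi_\alpha-\xi_{-\alpha}=\alpha$, the functionals $\xi_\alpha$, $\alpha\in\Phi$, span $V^*$. Restriction to $Q(C)$ identifies $\fh^*$ with $Q(C)^*$, and for every root $\alpha$, positive or negative, the definition of $BH(C,h)$ gives
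\begin{equation}\label{eq:Q}
\xi_\alpha=\frac{\alpha}{g_\alpha(C)},\qquad \xi_\alpha=e^\alpha(C)\,\xi_{-\alpha}\qquad\text{on }Q(C).
\end{equation}

\section{The variety $X_\Phi$ near a point}

\subsection{The toric variety $\oT$}\label{ss:toric}
Each system of simple roots $\Delta\subset\Phi$ gives a chart $U_\Delta\simeq\bc^n$ of $\oT$ with coordinates $e^\gamma$, $\gamma\in\Delta$. For any root $\alpha$, one of $e^{\pm\alpha}$ is a monomial in these coordinates, so $e^\alpha$ is a morphism $\oT\to\bp^1$. The chart $U_\Delta$ is exactly the locus where all $e^\gamma$, $\gamma\in\Delta$, are finite. Hence \emph{the maps $e^\alpha$ separate points and tangent vectors of $\oT$}. The subset $T^{reg}$ is the locus where all $g_\alpha$ are finite and nonzero.

For $y\in\oT$ put
$$\Phi_y=\{\alpha\in\Phi\mid e^\alpha(y)=1\}.$$
Choose a chart $U_\Delta\ni y$ and let $I=\{\gamma\in\Delta\mid e^\gamma(y)\ne0\}$. Then $\Phi_y$ is the set of roots in the kernel of the character $\lambda\mapsto e^\lambda(y)$ of $\bz I$. In particular it is a root system, possibly empty. For $\lambda\in\bz I$ consider the holomorphic germ
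$$\ell_\lambda=\log\big(e^\lambda/e^\lambda(y)\big),\qquad \ell_\lambda(y)=0,$$
and extend the definition linearly to $\lambda\in\br I$. The functions $\ell_\gamma$ $(\gamma\in I)$ and $e^\gamma$ $(\gamma\in\Delta\setminus I)$ are analytic coordinates centered at $y$. In these coordinates $\overline{T_\alpha}$ is the hyperplane $\ell_\alpha=0$ if $\alpha\in\Phi_y$, and the other $\overline{T_\alpha}$ miss $y$. For $\alpha\in\Phi_y$ we have $g_\alpha=1-\exp(-\ell_\alpha)$, so
\begin{equation}\label{eq:unit}
\ell_\alpha/g_\alpha\ \text{ is holomorphic near $y$ and equals $1$ at $y$.}
\end{equation}

\subsection{Definition of $X_\Phi$}\label{ss:model}
A layer $Y$ is \emph{decomposable} if it is locally the transversal intersection of two layers, one or the other of which lies in each $\overline{T_\alpha}$ containing $Y$. Let $\cg$ be the set of indecomposable layers.

By subsection~\ref{ss:toric}, the layers through $y$ correspond to the \emph{flats} of $\Phi_y$, that is, to the nonempty subsets $A$ with $A=\Phi_y\cap\br A$. The ideal of the layer at $y$ is generated by the $\ell_\alpha$, $\alpha\in A$. The layer is decomposable if and only if $A$ is a union of two flats with linearly independent spans. Thus it belongs to $\cg$ if and only if the root system $A$ is irreducible.

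\begin{defn}
The variety $X_\Phi$ is the closure of $T^{reg}$ in $\prod_{Y\in\cg}Bl_Y\oT$. We write $p_Y:X_\Phi\to Bl_Y\oT$ and $\pi:X_\Phi\to\oT$ for the projections.
\end{defn}

Clearly $X_\Phi$ is projective, and $\pi$ is an isomorphism over $T^{reg}$.

\begin{thm}[\cite{cg}, see also \cite{li}]
The variety $X_\Phi$ is smooth, and $D=X_\Phi\setminus T^{reg}$ is a divisor with normal crossings.
\end{thm}

(The building sets of \cite{cg} also contain the components of $\oT\setminus T$. These are divisors, so blowing them up changes nothing.)

\subsection{Simple roots adapted to a point}
Let $x\in X_\Phi$ and $y=\pi(x)$. Denote by $\co_x$ the ring of holomorphic germs at $x$. We regard functions on $\oT$ as functions on $X_\Phi$. Since $\pi$ factors through every $Bl_Y\oT$ with $Y\in\cg$,
\begin{equation}\label{eq:principal}
\text{the ideal $(\ell_\alpha)_{\alpha\in A}\subset\co_x$ is principal for every irreducible flat $A\subset\Phi_y$.}
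\end{equation}

\begin{lem}\label{le:key}
There is a system of simple roots $B\subset\Phi_y$ such that, for every $\alpha\in\Phi_y$, the germ $\ell_\alpha$ generates the ideal $(\ell_\beta)_{\beta\in\supp\alpha}$ of $\co_x$.
\end{lem}

\begin{proof}
For $\lambda\in\br\Phi_y$ let $v(\lambda)$ be the order of vanishing of $\ell_\lambda$ at $x$. It is finite for $\lambda\neq0$. The sets $\{\lambda\mid v(\lambda)\ge m\}$ form a decreasing chain of subspaces. Choose linear coordinates on $\br\Phi_y$ in which each of these subspaces is given by the vanishing of the first few coordinates, and order $\br\Phi_y$ lexicographically. Then $0<\lambda\le\lambda'$ implies $v(\lambda)\ge v(\lambda')$. Let $B$ be the system of simple roots defined by this order.

We may assume $\alpha>0$. For $\beta\in\supp\alpha$ we have $0<\beta\le\alpha$, hence $v(\beta)\ge v(\alpha)$. So every element of the ideal $(\ell_\beta)_{\beta\in\supp\alpha}$ vanishes to order at least $v(\alpha)$. As $\supp\alpha$ is connected, it spans an irreducible flat, and by \eqref{eq:principal} the ideal has a single generator $f$. Now $f$ divides $\ell_\alpha$ and vanishes to at least the same order, so $\ell_\alpha/f$ is a unit.
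\end{proof}

\section{Limits of Bethe subspaces}

\subsection{Extension of the map $\psi$}\label{ss:ext}
Fix $x\in X_\Phi$, let $y=\pi(x)$, and take $B$ as in Lemma~\ref{le:key}. Complete it to a basis $B\sqcup B'$ of $\br\Phi$ and expand each root $\alpha\in\Phi$ as
$$\alpha=\sum_{\beta\in B}n_{\alpha\beta}\,\beta+\sum_{\mu\in B'}n_{\alpha\mu}\,\mu .$$
Let $\cu\subset Gr(n,V)$ be the affine chart consisting of those $P$ for which the functionals $\xi_\beta$ $(\beta\in B)$ and $\mu$ $(\mu\in B')$ restrict to a basis of $P^*$. Define regular functions $c_{\alpha\beta},c_{\alpha\mu}$ on $\cu$ by
$$\xi_\alpha=\sum_{\beta\in B}c_{\alpha\beta}(P)\,\xi_\beta+\sum_{\mu\in B'}c_{\alpha\mu}(P)\,\mu\qquad\text{on }P.$$
Since the $\xi_\alpha$ span $V^*$, these functions give a closed embedding of $\cu$ in an affine space. By \eqref{eq:Q} we have $\psi(T^{reg})\subset\cu$ and
\begin{equation}\label{eq:main}
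c_{\alpha\beta}\circ\psi=n_{\alpha\beta}\,\frac{g_\beta}{g_\alpha},\qquad c_{\alpha\mu}\circ\psi=\frac{n_{\alpha\mu}}{g_\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem A(1)]
It suffices to check that the rational functions \eqref{eq:main} are holomorphic, and hence regular, at $x$. If $\alpha\notin\Phi_y$, then $1/g_\alpha$ and $g_\beta$ are already regular at $y$. If $\alpha\in\Phi_y$, the only nonzero functions are those with $\beta\in\supp\alpha$, and then $g_\beta/g_\alpha\in\co_x$ by Lemma~\ref{le:key} and \eqref{eq:unit}.
\end{proof}

We write $Q(x)=\opsi(x)$. The proof shows that $Q(x)\in\cu$. Whenever a point $x$ is fixed below, we keep the notation of this subsection.

\subsection{$X_\Phi$ as the closure of a graph}
We show first that $\pi(x)$ and $Q(x)$ together determine $x$.

\begin{prop}\label{pr:graph}
The map $(\pi,\opsi):X_\Phi\to\oT\times Gr(n,V)$ is injective on points and on tangent vectors.
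\end{prop}

\begin{proof}
Fix $x$. The maps $p_Y$ separate points and tangent vectors of $X_\Phi$. So it is enough to express each $p_Y$ as a holomorphic function of $(\pi,\opsi)$ on the full preimage of some neighborhood of $(y,Q(x))$. If $y\notin Y$, then $p_Y=\pi$ there. Otherwise $Y$ corresponds to an irreducible flat $A\subset\Phi_y$. Over a neighborhood of $y$, the blow-up $Bl_Y\oT$ is the closure of the graph of the map $[\ell_\alpha]_{\alpha\in A}$ to $\bp^{|A|-1}$.

Let $J\subset B$ be the union of the supports of the roots in $A$. It is connected: each support is connected, so a splitting of $J$ into two orthogonal parts would split $A$. Therefore $\theta=\sum_{\beta\in J}\beta$ is a root in $\Phi_y$. Lemma~\ref{le:key} and \eqref{eq:unit} give equalities of ideals in $\co_x$:
\begin{equation}\label{eq:ideals}
(\ell_\alpha)_{\alpha\in A}=(\ell_\beta)_{\beta\in J}=(\ell_\theta)=(g_\theta).
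\end{equation}
The functions
$$f_\alpha=\sum_{\beta\in J}n_{\alpha\beta}\,\frac{\ell_\beta}{g_\beta}\,c_{\theta\beta},\qquad\alpha\in A,$$
are holomorphic near $(y,Q(x))$ in $\oT\times Gr(n,V)$. By \eqref{eq:main}, the pullback of $f_\alpha$ under $(\pi,\opsi)$ is $\ell_\alpha/g_\theta$. By \eqref{eq:ideals}, these pullbacks do not all vanish at $x$. Thus $[f_\alpha]_{\alpha\in A}$ is a holomorphic map to $\bp^{|A|-1}$ on a neighborhood $N$ of $(y,Q(x))$. The identity
$$p_Y=\big(\pi,\ [f_\alpha]_{\alpha\in A}\circ(\pi,\opsi)\big)$$
holds at the points of $T^{reg}$ in the preimage of $N$, and so, by density, on the whole preimage.
\end{proof}

\subsection{Recovering the point of $\oT$}
Call a root $\alpha$ \emph{visible} in a subspace $P\subset V$ if $\xi_\alpha$ and $\xi_{-\alpha}$ do not both vanish on $P$.

\begin{lem}\label{le:visible}
Let $x\in X_\Phi$, $y=\pi(x)$ and $\alpha\in\Phi$.
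\begin{enumerate}
\item If $\alpha$ is visible in $Q(x)$, there are a neighborhood $N$ of $Q(x)$ and a morphism $\rho:N\to\bp^1$ such that $e^\alpha=\rho\circ\opsi$ on $\opsi^{-1}(N)$.
\item If $\alpha$ is not visible in $Q(x)$, then $\alpha\in\bq\Phi_y$ and $\alpha\notin\Phi_y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a section $s$ of the tautological bundle on a neighborhood $N$ of $Q(x)$ such that $\xi_\alpha(s)$ and $\xi_{-\alpha}(s)$ have no common zero. Put $\rho=\xi_\alpha(s)/\xi_{-\alpha}(s)$. The identity follows from \eqref{eq:Q} by density.

(2) We evaluate \eqref{eq:main} at $x$. If $\alpha\notin\bq\Phi_y$, then $n_{\alpha\mu}\ne0$ for some $\mu\in B'$, and the identity $1/g_\alpha+1/g_{-\alpha}=1$ gives
$$c_{\alpha\mu}(Q(x))-c_{-\alpha,\mu}(Q(x))=n_{\alpha\mu}\ne0 .$$
If $\alpha\in\Phi_y$, then \eqref{eq:unit} gives
$$\sum_{\beta\in B}c_{\alpha\beta}(Q(x))=\sum_{\beta\in\supp\alpha}n_{\alpha\beta}\,\frac{\ell_\beta}{\ell_\alpha}(x)=1 .$$
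In both cases $\alpha$ is visible.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
As $\Phi$ is finite, there is an integer $m\ge1$ such that
\begin{equation}\label{eq:m}
m\alpha\in\bz\Psi\qquad\text{for every subset $\Psi\subset\Phi$ and every root $\alpha\in\bq\Psi$.}
\end{equation}
Consider a nonempty fiber $F=\opsi^{-1}(P)$. Lemma~\ref{le:visible}, applied at each point of $F$, shows the following.
\begin{itemize}
\item[$(*)$] If $\alpha$ is visible in $P$, then $e^\alpha$ is constant on $F$. If it is not, then every value of $e^\alpha$ on $F$ is an $m$-th root of unity different from $1$.
\end{itemize}
Hence $\pi(F)$ is finite, and so is $F$ by Proposition~\ref{pr:graph}. Being proper, $\opsi$ is finite.

For $C\in T^{reg}$ all roots are visible in $Q(C)$ by \eqref{eq:Q}, so the fiber over $Q(C)$ is $\{C\}$. Thus $\opsi$ is bijective over the dense open subset $\psi(T^{reg})=\opsi(X_\Phi)\setminus\opsi(D)$ of its image.

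Finally, let $w$ be a tangent vector at $x$ with $d\opsi(w)=0$. By Lemma~\ref{le:visible}, $de^\alpha(w)=0$ for all visible roots, and these include $\Phi_y$. For any other root, $(e^\alpha)^m$ is a monomial in the $e^\beta$, $\beta\in\Phi_y$, and equals $1$ at $y$. So again $de^\alpha(w)=0$. Hence $d\pi(w)=0$, and $w=0$ by Proposition~\ref{pr:graph}.
\end{proof}

\subsection{Classical root systems}
The next lemma is a form of the known half-integrality of binet matrices, cf.\ \cite{ak}. We include a direct proof.

\begin{lem}\label{le:two}
If $\Phi$ is classical, then \eqref{eq:m} holds with $m=2$.
\end{lem}

\begin{proof}
In the standard realization $\Phi\subset\bz^r$, every root is a difference of two elements of $S=\{0,\pm\varepsilon_1,\dots,\pm\varepsilon_r\}$. Let $\alpha=a-b\in\bq\Psi$ with $a,b\in S$, and write $\equiv$ for congruence modulo $\bz\Psi$. If $a\equiv-a$ and $b\equiv-b$, then $2\alpha\equiv0$. Otherwise we may assume $a\not\equiv-a$, changing the sign of $\alpha$ if necessary.

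For $s\in S$ put $f(s)=1$ if $s\equiv a$, $f(s)=-1$ if $s\equiv-a$, and $f(s)=0$ otherwise. This function is odd, so it extends to a linear form on $\bq^r$. It takes equal values on congruent elements of $S$, so it vanishes on $\Psi$ and therefore on $\alpha$. Thus $f(b)=f(a)=1$, which means that $\alpha\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem A(3)]
Take $m=2$ in $(*)$. If $\alpha$ is not visible in $P$, then $e^\alpha=-1$ on $F$. So all $e^\alpha$ are constant on $F$, and $\pi(F)$ is a point. By Proposition~\ref{pr:graph}, $F$ is a point. Thus $\opsi$ is proper and injective on points and tangent vectors, that is, a closed embedding.
\end{proof}

\begin{example}
The failure of injectivity noted for $G_2$ in \cite{ir} occurs in all five exceptional types. In each of them some simple root $\gamma$ has coefficient $3$ in the highest root. Let $y\in T$ send $\gamma$ to a primitive cube root of unity and the other simple roots to $1$. Then $y\ne y^{-1}$, and $\Phi_y=\Phi_{y^{-1}}$ has rank $n$. For regular $\chi\in\fh$,
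$$\lim_{s\to0}\ s\,BH\big(y^{\pm1}\exp(s\chi),h\big)=-\sum_{\alpha\in\Phi_y\cap\Phi^+}\frac{\alpha(h)}{\alpha(\chi)}\,t_\alpha .$$
These vectors form an $n$-dimensional subspace which does not depend on the sign. So the limit points in $X_\Phi$ of the two curves $y^{\pm1}\exp(s\chi)$ are distinct and have the same image under $\opsi$.
\end{example}

\section{The bundle $\mathcal{Q}$ and logarithmic vector fields}

\subsection{The connection form}
Let $\omega$ be the $V$-valued $1$-form on $T^{reg}$ whose value at $C$ on the invariant vector field $h\in\fh$ is $BH(C,h)$. By \eqref{eq:Q},
\begin{equation}\label{eq:omega}
\xi_{-\alpha}(\omega)=d\log g_\alpha,\qquad\alpha\in\Phi .
\end{equation}
The functions $g_\alpha$ are invertible on $T^{reg}$, so $\omega$ has logarithmic poles along $D$. Contraction with $\omega$ therefore maps $TX_\Phi(-\log D)$ to $V\otimes\co_{X_\Phi}$. The image lies in the subbundle $\mathcal{Q}$ over $T^{reg}$, hence everywhere. We obtain a morphism of vector bundles of rank $n$,
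$$\Theta:TX_\Phi(-\log D)\to\mathcal{Q}.$$
The precise form of Theorem~B is as follows.

\begin{thm}
The morphism $\Theta$ is an isomorphism.
\end{thm}

\begin{proof}
The zero locus of $\det\Theta$ is empty or a divisor, and it does not meet $T^{reg}$. So it suffices to show that $\Theta$ is injective on the fiber at a smooth point $x$ of $D$. Choose local coordinates with $D=\{z_1=0\}$, and let
$$w=a_1z_1\partial_1+a_2\partial_2+\dots+a_n\partial_n,\qquad a_i\in\co_x,$$
be such that $\Theta(w)$ vanishes at $x$. By \eqref{eq:omega}, all the functions $w(g_\alpha)/g_\alpha$ vanish at $x$.

Each function $c$ in \eqref{eq:main} is regular at $x$ and is a constant multiple of a Laurent monomial in the $g_\alpha$. Hence $w(c)$ is $c$ times a linear combination of the $w(g_\alpha)/g_\alpha$, and it vanishes at $x$. Since $d\opsi$ is injective, $w$ vanishes at $x$ as an ordinary vector field. That is, $a_2(x)=\dots=a_n(x)=0$.

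As $\pi(x)\notin T^{reg}$, some $g_\alpha$ takes the value $0$ or $\infty$ at $x$. It is invertible off $D$, so near $x$ it equals $z_1^k$ times a unit, with $k\ne0$. The value of $w(g_\alpha)/g_\alpha$ at $x$ is then $ka_1(x)$, and so $a_1(x)=0$ as well.
\end{proof}

\begin{thebibliography}{AFV2}

\bibitem[AFV1]{afv}
L. Aguirre, G. Felder, A. Veselov,
{\em Gaudin subalgebras and stable rational curves.}
Compositio Mathematica, {\bf 147} (2011), pp.~1463--1478.

\bibitem[AFV2]{afv2}
L. Aguirre, G. Felder, A. Veselov,
{\em Gaudin subalgebras and wonderful models.}
Selecta Mathematica (N.S.), {\bf 22} (2016), pp.~1057--1071.

\bibitem[AK]{ak}
G. Appa, B. Kotnyek,
{\em A bidirected generalization of network matrices.}
Networks, {\bf 47} (2006), pp.~185--198.

\bibitem[ARW]{arw}
F. Ardila, V. Reiner, L. Williams,
{\em Bergman complexes, Coxeter arrangements, and graph associahedra.}
arXiv:math/0508240.

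\bibitem[B]{bou}
N. Bourbaki,
{\em Groupes et alg\`ebres de Lie, Chapitres IV--VI.}
Hermann, Paris, 1968.

\bibitem[DCG]{cg}
C. De Concini, G. Gaiffi,
{\em Projective wonderful models for toric arrangements.}
Advances in Mathematics, {\bf 327} (2018), pp.~390--409.

\bibitem[DCP]{dcp}
C. De Concini, C. Procesi,
{\em Hyperplane arrangements and holonomy equations.}
Selecta Mathematica (N.S.), {\bf 1} (1995), pp.~495--535.

\bibitem[HKT]{hkt}
P. Hacking, S. Keel, J. Tevelev,
{\em Compactification of the moduli space of hyperplane arrangements.}
Journal of Algebraic Geometry, {\bf 15} (2006), pp.~657--680.

\bibitem[IR]{ir}
A. Ilin, L. Rybnikov,
{\em Bethe subspaces and wonderful models for toric arrangements.}
arXiv:2512.23478.

\bibitem[K]{ka}
M. Kapranov,
{\em Chow quotients of Grassmannians I.}
Advances in Soviet Mathematics, {\bf 16} (1993), part~2, pp.~29--110.

\bibitem[L]{li}
L. Li,
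{\em Wonderful compactification of an arrangement of subvarieties.}
Michigan Mathematical Journal, {\bf 58} (2009), pp.~535--563.

\bibitem[P]{jp}
J. Peters,
{\em Compactifying the parameter space for the quantum multiplication for hypertoric varieties.}
arXiv:2510.15687.

\bibitem[T]{tl}
V. Toledano Laredo,
{\em The trigonometric Casimir connection of a simple Lie algebra.}
Journal of Algebra, {\bf 329} (2011), pp.~286--327.

\end{thebibliography}
\end{document}
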